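\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Relaxation in the continuum BCS and Jaynes-Cummings-Gaudin models:
spectral reduction and dynamical phases.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behaviour of the BCS and Jaynes-Cummings-Gaudin models with a continuum of classical spins, arbitrarily far from equilibrium. We prove the spectral reduction predicted by Yuzbashyan, Tsyplyatyev and Altshuler: if the spectral function has $m$ pairs of complex roots and vanishes on the real axis at most to finite order at finitely many points, the order parameter approaches the motions of a model with $m$ spins. For generic smooth data we obtain the rate $t^{-1/(m+1)}$. The proof extends the normal modes to the whole level set and shows that almost every real energy carries a contracting mode. As an application we establish the three dynamical phases of the BCS interaction quench, with their exact boundaries.
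\end{abstract}

\tableofcontents

\section{Introduction}

Relaxation without collisions entered the theory of superconductivity with the work of Volkov and Kogan \cite{VK}. They linearized the BCS equations around the ground state and found that a perturbation of the gap dies out like $t^{-1/2}$. The mechanism is the one of Landau damping. In Anderson's description \cite{And} each energy $\epsilon$ carries a classical spin, spins of different energies precess at different rates, and their contributions to the order parameter dephase.

Far from equilibrium the order parameter need not settle down \cite{BLS}. The BCS model is integrable \cite{YAKE}, and so is the Jaynes-Cummings-Gaudin model, in which the order parameter is an independent oscillator \cite{YKA}. With finitely many spins the generic motion is therefore quasi-periodic, with as many frequencies as there are degrees of freedom. Yuzbashyan, Tsyplyatyev and Altshuler \cite{YTA} predicted that for a continuum of spins only a few frequencies survive. Their rule is to compute the square $\Lambda(\lambda)$ of the Lax matrix at time zero and to count its pairs of complex roots. If there are $m$ of them, the order parameter should behave at large times as in a model with $m$ spins. It should vanish if $m=0$ (phase I), reach a constant modulus if $m=1$ (phase II), and oscillate forever if $m=2$ (phase III).

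This {\em spectral reduction} is the basis of the quench phase diagrams of \cite{BL,YD,YDGF}, and the three phases have been observed in a cavity experiment \cite{Young}. Its justification in these works combines a counting of frequencies, the construction of exact few spin solutions inside the large system, linear analysis around them, and numerical simulation. This identifies the candidate limits, but it does not show that a given trajectory approaches them, and we know of no proof. The rigorous results we are aware of in this direction are perturbative. They concern the BCS equations near the critical temperature \cite{FHSS}, or Landau damping near a stable state in other mean field models \cite{MV,FGG}.

The purpose of this work is to prove the spectral reduction for both models, with no smallness and no analyticity assumption. We first describe the limit points of every piecewise H\"older initial state. When there are finitely many roots we identify these limits with few spin motions, allowing multiple roots and the points of transition between phases. We then bound the rate of convergence. In phase II the bound is the Volkov-Kogan power $t^{-1/2}$, for a quench of any strength.

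The method has a parallel in the study by Babelon and Dou\c{c}ot \cite{BD} of the level set of an unstable equilibrium with finitely many spins. They observed that the normal modes, which are read off from the Lax matrix near the equilibrium, extend to the entire level set, and that a pattern of signs, one for each pair of modes, selects the directions which contract at large times. We work on an arbitrary level set of the continuum model. Each value of the spectral parameter carries a pair of global modes. Their growth rate is a {\em harmonic} function, and the sign of its normal derivative on the real axis plays the role of the sign pattern. The part of the Lax matrix which obstructs the reduction is a constant multiple of the contracting mode, and so it disappears.

Two other ideas should be acknowledged. The description of the limit points is an analogue of Remling's theorem that right limits of Jacobi matrices are reflectionless \cite{Rem}. That proof uses self-adjointness, which is absent here. Deforming a contour according to the sign of a phase is the principle of the Deift-Zhou method \cite{DZ}, although we shall not need a Riemann-Hilbert problem. We do not determine the asymptotic phases of the few spin motion, and we do not prove that our rates are attained.

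Section \ref{sec_models} defines the models and states the results. Section \ref{sec_modes} constructs the global modes. Section \ref{sec_relax} derives the relaxation, the reduction and the rate. Section \ref{sec_phases} works out the three phases and the interaction quench. The Appendices contain the estimates and the count of roots.

\section{The continuum models}
\label{sec_models}

\subsection{Basic definitions and Lax matrix}

To each energy $\epsilon$ in a compact interval $I$ we attach a real vector $\vec s(\epsilon,t)$, whose length includes the density of states. We put $s^\pm=s^x\pm is^y$ and $\vec s=0$ outside $I$. The spins precess in a complex field $b(t)$:
\begin{equation}
\dot s^z=i(\bar b s^--bs^+),\qquad \dot s^-=-2i\epsilon s^-+2ib s^z .
\label{motion}
\end{equation}
The system is closed by one of the two relations
$$
\mbox{BCS}:\quad b=-g\int s^-d\epsilon \quad (g\neq0),\qquad\qquad
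\mbox{JCG}:\quad \dot b=-i\int s^-d\epsilon .
$$
In the first case the order parameter is $\Delta=-b$. In the second we work in the frame rotating with the free oscillator.

Throughout the paper {\em the initial datum $\vec s(\cdot,0)$ is in $L^2$ and is H\"older continuous in a neighbourhood of almost every point}. The equations are polynomial differential equations in a Banach space. They conserve $|\vec s(\epsilon)|$ for each $\epsilon$, and in the JCG case also $|b|^2+\int s^z$. Solutions are therefore global, and $|b(t)|\le b_{\max}$ for all $t$.

With the Pauli matrices, let $S=\vec s\cdot\vec\sigma$, $V=b\sigma^++\bar b\sigma^-$, and
\begin{equation}
M(\lambda)=-i(\lambda\sigma^z+V),\qquad
L(\lambda)=\begin{pmatrix}A&B\\C&-A\end{pmatrix}=L_0(\lambda)+\int\frac{S(\epsilon)\,d\epsilon}{\lambda-\epsilon},
\label{defL}
\end{equation}
where $L_0=-\sigma^z/g$ for BCS and $L_0=2(\lambda\sigma^z+V)$ for JCG. In both cases $L\sim\kappa\lambda^d\sigma^z$ at infinity, with $(\kappa,d)=(-1/g,0)$ or $(2,1)$, and
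\begin{equation}
b=\lim_{\lambda\to\infty}\lambda B(\lambda)/A(\lambda).
\label{bfromL}
\end{equation}
Eq.(\ref{motion}) reads $\dot S=[M(\epsilon),S]$. Writing $M(\lambda)=M(\epsilon)-i(\lambda-\epsilon)\sigma^z$ under the integral, one finds that either closing relation gives $\dot L=[M,L]$.

We write $\lambda=\xi+i\eta$ and denote by $\C^+$ the half plane $\eta>0$. Let $\Psi(\lambda,t)$ solve $\dot\Psi=M\Psi$ with $\Psi(\lambda,0)=1$. It is entire in $\lambda$, has determinant one, and is unitary for real $\lambda$. The Hermitian part of $M$ is $\eta\sigma^z$, so $\|\Psi^{\pm1}\|\le e^{|\eta t|}$. We have
\begin{equation}
L(\lambda,t)=\Psi L(\lambda,0)\Psi^{-1},\qquad \|L(\lambda,t)\|\le C\,(1+|\lambda|+\eta^{-1})\quad\mbox{on }\C^+ .
\label{conj}
\end{equation}
From now on $C$ and $c$ denote positive constants independent of time. The {\em spectral function} $\Lambda$, defined by $L(\lambda)^2=\Lambda(\lambda)\cdot1$, is conserved. Its zeros in $\C^+$ will be called the {\em roots}.

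The integral in eq.(\ref{defL}) belongs to the Hardy space $H^2$. Hence $L$ has boundary values $L_+(\epsilon)=L(\epsilon+i0)$, which depend continuously on $\vec s$ in $L^2_{\rm loc}$, and
\begin{equation}
S=\frac{i}{2\pi}\,(L_+-L_+^*),
\label{jump}
\end{equation}
where the star is the Hermitian adjoint.

A {\em limit point} of the trajectory is a limit $(b^\infty,\vec s^{\,\infty})$ of $(b,\vec s\,)(t_n)$, with $t_n\to+\infty$, in the weak topology of $\C\times L^2$. Every sequence of times has a subsequence along which such a limit exists. The Lax matrices then converge to $L^\infty$, locally uniformly outside $I$, and their boundary values converge weakly. In particular $(L^\infty)^2=\Lambda$.

\subsection{The reduced model}

We shall use two conditions on the initial state. The second implies the first.

\medskip\noindent
{\bf (H1)} There are a finite set $F\subset\R$ and an integer $k$ such that $|\Lambda(\lambda)|\ge c\min(1,{\rm dist}(\lambda,F))^k$ in a strip $0<\eta<\eta_0$.

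\smallskip\noindent
{\bf (H2)} One has $|\Lambda|\ge c$ in such a strip, and $L(\lambda,0)/\sqrt{\Lambda(\lambda)}$ extends continuously to the real axis, with boundary values of locally bounded variation.

\medskip\noindent
Condition (H2) is generic among smooth data (Section \ref{app_generic}). Condition (H1) also allows roots to touch the real axis, as they do at a phase boundary.

Under (H1) there are finitely many roots $E_1,\dots,E_m$, repeated with their multiplicities. We set
$$
\cQ(\lambda)=\prod_{j=1}^m(\lambda-E_j)(\lambda-\bar E_j),\qquad w(\lambda)=\sqrt{\Lambda(\lambda)/\cQ(\lambda)}\sim\kappa\lambda^{d-m}.
$$
The function $w$ is holomorphic and has no zero in $\C^+$. Let $\cT$ be the set of polynomials $\cL(\lambda)=\lambda^m\sigma^z+\cdots$ with traceless Hermitian coefficients such that $\cL^2=\cQ$. It is compact, since $\|\cL(\epsilon)\|^2=\cQ(\epsilon)$ for real $\epsilon$. The equation
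\begin{equation}
\dot\cL=[M,\cL],
\label{reduced}
\end{equation}
in which $b$ is computed from $\cL$ by eq.(\ref{bfromL}), defines a flow on $\cT$. We write $b_\cL(\tau)$ for the field along the trajectory starting at $\cL$. Dividing $\kappa\cL$ by a monic polynomial with $m$ distinct real zeros gives a BCS Lax matrix with $m$ spins. So $\cT$ is a level set of the $m$ spin model, and the $b_\cL$ are the few spin solutions of \cite{YTA,YDGF}.

\subsection{Statement of the results}

{\bf (A) Relaxation.} {\em Let $y(\epsilon)$ be a measurable square root of $\Lambda(\epsilon+i0)$, and $f=-\pi^{-1}\im y$. For every limit point there is a real unit vector $\vec n(\epsilon)$ such that, almost everywhere,
$$
L^\infty_+=y\;\vec n\cdot\vec\sigma,\qquad \vec s^{\,\infty}=f\,\vec n .
$$
Moreover $\vec s(t_n)\cdot\vec n\to f$ in $L^2(I)$.}

\bigskip\noindent
{\bf (B) Spectral reduction.} {\em Assume {\rm(H1)}. Every limit point has the form $L^\infty=w\cL$ with $\cL\in\cT$. There is a family $\cL_t\in\cT$ such that for every $T$, as $t\to+\infty$,
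\begin{equation}
\sup_{|\tau|\le T}|b(t+\tau)-b_{\cL_t}(\tau)|\to0 .
\label{shadow}
\end{equation}
With $y=w\sqrt\cQ$ and $\vec n_t\cdot\vec\sigma=\cL_t/\sqrt\cQ$, one has $\vec s(t)-f\vec n_t\to0$ weakly and $\vec s(t)\cdot\vec n_t\to f$ strongly in $L^2(I)$. If all the roots have even multiplicity, then $b(t)\to0$.}

\bigskip\noindent
{\bf (C) Rate.} {\em Assume {\rm(H2)}, and let $\cP_t$ be the polynomial part at infinity of $L(\lambda,t)/w(\lambda)$. On a fixed large circle,
\begin{equation}
L(\lambda,t)/w(\lambda)-\cP_t(\lambda)=O(t^{-1/(m+1)}).
\label{rate}
\end{equation}
If the roots are simple, ${\rm dist}(\cP_t,\cT)=O(t^{-1/(m+1)})$. In particular $b(t)=O(t^{-1})$ when $m=0$, and $|b(t)|=\im E_1+O(t^{-1/2})$ when $m=1$.}

\bigskip
The factorization $w\cL$ and the distribution function $f$ are the ones predicted in \cite{YTA,YDGF}. The same statements hold, with the same proofs, for $t\to-\infty$.

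\section{Global normal modes}
\label{sec_modes}

\subsection{Construction of the modes}

We call a point of the closed upper half plane {\em regular} if it is the centre of a disc $D$ with the following property. On $\Omega=D\cap\C^+$ one has $|\Lambda|\ge c$ and, $y$ being a holomorphic square root of $\Lambda$, the matrix
$$
R(\lambda,t)=L(\lambda,t)/y(\lambda)
$$
extends continuously to $\overline\Omega$ at $t=0$. By eq.(\ref{conj}) it then does so at all times. If the centre is not real we take $\overline D\subset\C^+$.

Every point of $\C^+$ which is not a root is regular. So is almost every real point. Indeed $L(\cdot,0)$ is continuous up to the axis wherever $\vec s(\cdot,0)$ is H\"older, by the Plemelj-Privalov theorem. Also $\Lambda$ is a nonzero function of bounded type, so its boundary value vanishes only on a null set.

We have $R^2=1$ and ${\rm tr}\,R=0$. Shrink $D$, apply the projectors $\frac12(1\pm R(\lambda,0))$ to fixed vectors, and normalize. This gives $v^\pm(\lambda)$, holomorphic in $\Omega$ and continuous on $\overline\Omega$, with $R(\lambda,0)v^\pm=\pm v^\pm$ and $\det(v^+,v^-)=1$. We define
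$$
\psi^\pm(\lambda,t)=\Psi(\lambda,t)v^\pm(\lambda),\qquad Z^\pm=\psi^\pm(\psi^\pm)^TJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Since $J\Psi^{-1}=\Psi^TJ$, the nilpotent matrices $Z^\pm$ evolve by conjugation with $\Psi$. At an equilibrium with $b=0$ and spins along the $z$ axis they are proportional to $e^{-2i\lambda t}\sigma^+$ and $e^{2i\lambda t}\sigma^-$, that is to the usual normal modes. Here they are defined along any trajectory.

On the real diameter of $D$, consider the traceless Hermitian matrices
$$
N^\pm=2\,\frac{\psi^\pm(\psi^\pm)^*}{\|\psi^\pm\|^2}-1 .
$$
The matrix $\pm R-N^\pm$ is traceless and annihilates $\psi^\pm$, so it is a multiple of $Z^\pm$:
\begin{equation}
\pm R(\epsilon,t)=N^\pm(\epsilon,t)+\rho^\pm(\epsilon)\,Z^\pm(\epsilon,t).
\label{decomp}
\end{equation}
For real $\epsilon$ the matrix $\Psi$ is unitary, so $N^\pm$ also evolves by conjugation. Hence {\em the amplitudes $\rho^\pm$ do not depend on time}. They are smooth functions of $R(\epsilon,0)$ and $v^\pm(\epsilon)$. They are therefore continuous, and of bounded variation under (H2).

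\subsection{Contracting and expanding modes}
\label{sec_growth}

The bound in eq.(\ref{conj}) prevents $\psi^+$ and $\psi^-$ from growing together. We show in Section \ref{app_harmonic} that this has the following consequence. There are harmonic functions $h_t$ on $D$, odd in $\eta$ if the centre is real, such that $|h_t|\le C(1+t)$ and
\begin{equation}
\big|\log\|\psi^\pm(\lambda,t)\|\mp h_t(\lambda)\big|\le C\qquad\mbox{on }D'\cap\{\eta\ge0\},
\label{harm}
\end{equation}
where $D'$ is the concentric disc of half the radius.

Cover the regular points by countably many discs $D'$, and let $t_n\to+\infty$. After extracting a subsequence, $h_{t_n}/t_n$ converges on each $D$, locally uniformly with all derivatives, to a harmonic function $h$. By eq.(\ref{harm}), $h$ is the growth rate of the eigenvector with eigenvalue $y$. It depends only on the branch of $y$, changes sign with it, and satisfies $|h|\le\eta$ in $\C^+$. Furthermore
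$$
\gamma(\lambda)=\lim\frac1{t_n}\log\|\Psi(\lambda,t_n)\|=|h(\lambda)| .
$$
Thus $\gamma^2$ is real analytic on the connected set obtained by removing the roots from $\C^+$.

It does not vanish identically. For a solution of $\dot\psi=M\psi$ put $\phi=|\psi_1|^2-|\psi_2|^2$. If $\eta>b_{\max}$,
$$
\dot\phi\ge2\eta\|\psi\|^2-4|b||\psi_1||\psi_2|\ge2(\eta-b_{\max})\,\phi .
$$
Starting from $\psi=(1,0)$ we obtain
\begin{equation}
\gamma\ge\eta-b_{\max}.
\label{lower}
\end{equation}
By analyticity, $h$ is not identically zero on any of our discs.

Now let the centre of $D$ be real. The function $h$ vanishes on the diameter. Its normal derivative $\partial_\eta h$ cannot vanish identically there as well, so it has only isolated zeros. Take a real point of $D'$ where $\partial_\eta h<0$. In a small disc around it $\partial_\eta h_{t_n}\le-ct_n$ for large $n$, and eq.(\ref{harm}) gives, in the upper half of that disc,
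\begin{equation}
\|Z^+(\lambda,t_n)\|\le Ce^{-2ct_n\eta}.
\label{contract}
\end{equation}
Where $\partial_\eta h>0$ the same bound holds for $Z^-$. So almost every real energy has a neighbourhood in which one of the two modes contracts, and the sign of $\partial_\eta h$ tells which.

On the real axis itself the norm of the mode is constant, and the contraction appears as dephasing. Suppose that $Z$ is holomorphic in a half disc, continuous up to the boundary, and bounded by $Ce^{-a\eta}$. Replacing a segment $[\epsilon',\epsilon'']$ of the diameter by the semicircle above it, we get
\begin{equation}
\Big\|\int_{\epsilon'}^{\epsilon''}Z(\epsilon)\,d\epsilon\Big\|\le\frac{\pi C}{a}.
\label{dephase}
\end{equation}
The contracting mode is bounded, and its integrals over all segments tend to zero. It therefore tends to zero in the weak-$*$ topology of $L^\infty$.

\section{Relaxation, reduction and rate}
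\label{sec_relax}

\subsection{Motivation}

Suppose that $R(\epsilon,t)$ were Hermitian on the real axis. Then $L/w$ would extend to the lower half plane by reflection, and it would be a polynomial. Eq.(\ref{decomp}) shows that the only obstacle is the term $\rho^\pm Z^\pm$, and we are free to choose the sign at each energy. We choose the contracting mode.

\subsection{The real axis}

We prove (A). Fix a limit point, and extract a subsequence as in Section \ref{sec_growth}. Almost every real point lies in an interval on which one mode contracts. Changing the sign of $y$ if necessary, we may assume that it is $Z^+$. The statement is not affected, since $f$ and $\vec n$ change sign with $y$.

On this interval $\rho^+Z^+\to0$ weakly. Since $1/y$ is bounded, $R\to L_+^\infty/y$ weakly. Eq.(\ref{decomp}) then gives
$$
N^+(t_n)\longrightarrow L^\infty_+/y\qquad\mbox{weakly in }L^2 .
$$
The limit is thus traceless and Hermitian, say $\vec n\cdot\vec\sigma$. Because $(L^\infty)^2=\Lambda$, we have $|\vec n|=1$. Eq.(\ref{jump}) now gives $\vec s^{\,\infty}=f\vec n$.

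No norm is lost in the limit, so $N^+(t_n)$ converges strongly. We have ${\rm tr}(Z^+N^+)=0$, hence $\frac12{\rm tr}(L_+N^+)=y$. By eq.(\ref{jump}), $\frac12{\rm tr}(SN^+)=f$ at all times. It follows that $\vec s(t_n)\cdot\vec n\to f$ in measure, and by dominated convergence in $L^2(I)$. The limit does not depend on the extracted subsequence, so this holds along the original sequence. This proves (A).

\subsection{Reduction to finitely many spins}

Assume (H1), and set $\cL=L^\infty/w$, which is holomorphic in $\C^+$. By (A) its boundary value is $\sqrt{\cQ(\epsilon)}\,\vec n\cdot\vec\sigma$, which is Hermitian.

Let $p(\lambda)=\prod_{a\in F}(\lambda-a)^k$. By (H1) the function $p/w$ is bounded on bounded subsets of $\C^+$. Since $L^\infty$ is the sum of a polynomial and an $H^2$ function, $(p\cL)(\epsilon+i\eta)$ converges in $L^2_{\rm loc}$ to its Hermitian boundary value. By Morera's theorem the reflection $(p\cL)(\bar\lambda)^*$ extends $p\cL$ to an entire function. This function has polynomial growth, so $\cL$ is rational with poles in $F$ only. But $\|\cL\|=\sqrt\cQ$ on the real axis, so there are no poles. Thus $\cL$ is a polynomial with Hermitian coefficients. It satisfies $\cL^2=\cQ$, and $\cL\sim\lambda^m\sigma^z$ at infinity, so $\cL\in\cT$.

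Define $\cL_t$ as an element of $\cT$ which minimizes $\sup_{|\lambda-2i|\le1}\|L(\lambda,t)-w\cL\|$. Whenever $L(t_n)\to w\cL$, we have $\cL_{t_n}\to\cL$. Since every sequence of times has such a subsequence, the assertions of (B) about $\vec s$ follow from (A).

For eq.(\ref{shadow}), note that $L$ and $\dot L$ are bounded in time on a large circle around $I$. By Ascoli's theorem, $L(\lambda,t_n+\tau)$ converges along a subsequence, uniformly for $|\tau|\le T$. For each $\tau$ the limit is a limit point, hence of the form $w\cL(\tau)$. The Lax equation and eq.(\ref{bfromL}) pass to the limit, so $\cL(\tau)$ solves eq.(\ref{reduced}). Continuity of the reduced flow in its initial condition gives eq.(\ref{shadow}).

A finiteness assumption cannot be avoided here. If $L^\infty$ is a meromorphic scalar times a polynomial $\cL$, every root of odd multiplicity must be a zero of $\cL^2$.

\subsection{Double roots}

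It remains to treat the case where all roots have even multiplicity. This is the case on the level set of an equilibrium with spins along the $z$ axis, where $\Lambda=A^2$. It is the continuum version of the singular fibre studied in \cite{BD}, which carries the solitons of \cite{Y08}.

The function $y$ is now single valued on $\C^+$, and so is $h$. Since $|h|\le\eta$, it extends harmonically across the roots and then, by reflection, to the plane. By Liouville's theorem it is a multiple of $\eta$. Eq.(\ref{lower}) shows that $h=-\eta$ for a suitable sign of $y$.

Near a root $E$, the eigenline of $L(\lambda,0)$ for the eigenvalue $y$ depends meromorphically on $\lambda$. It is therefore spanned by a holomorphic vector $v$ which does not vanish at $E$. Complete $v$ to a holomorphic basis $(v,v')$. Let $\psi=\Psi v$, and let $X$ be the matrix with eigenvalues $1,-1$ on $\Psi v,\Psi v'$. As for eq.(\ref{decomp}),
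$$
L=yX+r(\lambda)\,\psi\psi^TJ,
$$
with $r$ holomorphic and independent of time. On a small circle around $E$ we have $\psi(t_n)\to0$, so $X(t_n)$ is bounded there. By the maximum principle both facts hold inside the circle. Hence $L^\infty/y$ is holomorphic at $E$.

The rational function $\cL/\sqrt\cQ=\pm L^\infty/y$ then has no pole in $\C^+$, and by symmetry none at all. It equals its value $\sigma^z$ at infinity, so $b^\infty=0$. This completes the proof of (B).

\subsection{Rate of convergence}
\label{sec_rate}

Assume (H2). All real points are regular, and near the real axis we take $y=w\sqrt\cQ$ with $\sqrt\cQ>0$ on $\R$. The contraction is slowest near the zeros of $\partial_\eta h$, so we first bound their order. Consider
$$
\varpi=2i\sqrt\cQ\;\partial_\lambda h=\sqrt\cQ\,(\partial_\eta h+i\partial_\xi h).
$$
Both factors change sign with the branch of $y$. So $\varpi$ is single valued and holomorphic in $\C^+$ away from the roots.

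Near a root $E$ the function $h$ is bounded, hence harmonic in the variable $(\lambda-E)^{1/2}$. This gives $\partial_\lambda h=O(|\lambda-E|^{-1/2})$, so $\varpi$ is holomorphic at $E$. It is real on $\R$ and extends to an entire function. For large $|\lambda|$ the reflected function $h$ is harmonic and $O(|\lambda|)$ in a disc of radius $|\lambda|/2$ around $\lambda$, so $\partial_\lambda h=O(1)$. Thus $\varpi$ is a nonzero polynomial of degree at most $m$. In particular {\em the zeros of $\partial_\eta h$ on the real axis have order at most $m$}.

In Section \ref{app_osc} we deduce that, uniformly over all segments $I'\subset I$,
\begin{equation}
\Big\|\int_{I'}(R-R^*)(\epsilon,t)\,d\epsilon\Big\|\le C\,t^{-1/(m+1)} .
\label{osc}
\end{equation}
The function $L/w$ has boundary value $\sqrt\cQ\,R$, which is Hermitian outside $I$. We extend it to the lower half plane by reflection. Cauchy's formula gives
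$$
\frac{L(\lambda,t)}{w(\lambda)}-\cP_t(\lambda)=\frac1{2\pi i}\int_I\frac{\sqrt{\cQ(\epsilon)}\,(R-R^*)(\epsilon,t)}{\epsilon-\lambda}\,d\epsilon .
$$
An integration by parts and eq.(\ref{osc}) yield eq.(\ref{rate}).

If $m=0$, then $b$ is the coefficient of $1/\lambda$ in $B/w$, which is therefore $O(t^{-1})$. In general $\cP_t=\lambda^m\sigma^z+\cdots$ has bounded traceless Hermitian coefficients. Squaring eq.(\ref{rate}) gives $\cP_t^2=\cQ+O(t^{-1/(m+1)})$. For $m=1$ we have $\cP_t=(\lambda-a)\sigma^z+V$ with $a$ real, so $|b|^2=(\im E_1)^2+O(t^{-1/2})$.

Finally, suppose the roots are simple. To bound the distance to $\cT$ it suffices to show that $\cL\mapsto\cL^2$ is a submersion along the compact set $\cT$. The three real polynomial components of $\cL\in\cT$ have no common zero, since $\cQ$ has no double zero. The $z$ component $\cL^z$, of degree $m$, is then coprime to some real combination $\cL'$ of the other two. The polynomials $p_1\cL^z+p_2\cL'$ with $\deg p_i<m$ fill the space of polynomials of degree less than $2m$. This is the required surjectivity, and (C) is proved.

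\section{Dynamical phases}
\label{sec_phases}

\subsection{Zero, one and two roots}

Assume (H1) and write $E_j=\xi_j+i\eta_j$.

If $m=0$, then $\cT=\{\sigma^z\}$ and $b(t)\to0$.

If $m=1$, then $\cL=(\lambda-\xi_1)\sigma^z+V$ with $|b|=\eta_1$, and eq.(\ref{reduced}) reads $\dot b=-2i\xi_1b$. In the full model $\dot b$ is a weakly continuous function of the state, so it converges together with $b$. Hence
$$
|b(t)|\to\eta_1,\qquad \frac{d}{dt}\arg b(t)\to-2\xi_1 .
$$

Let $m=2$ and $E_1\ne E_2$. After a real shift of $\lambda$ and a uniform rotation of $b$ we may assume $\xi_1+\xi_2=0$, so that $\cQ=\lambda^4+c_2\lambda^2+c_1\lambda+c_0$. The first row of $\cL$ is $(\lambda^2+a_0,\;b\lambda+b_0)$. With $u=|b|^2$, the relation $\cL^2=\cQ$ gives
$$
2a_0+u=c_2,\qquad 2\re(\bar bb_0)=c_1,\qquad a_0^2+|b_0|^2=c_0 .
$$
The equations of motion are $\dot b=-2ib_0$ and $\dot b_0=2ia_0b$. They imply $\dot u^2=U(u)$ and $\ddot u=\frac12U'(u)$, where
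\begin{align*}
U(u)&=-4\big[u^3-2c_2u^2+(c_2^2-4c_0)u+c_1^2\big]\\
&=4\big[(\eta_1+\eta_2)^2-u\big]\big[u-(\eta_1-\eta_2)^2\big]\big[u+(\xi_1-\xi_2)^2\big].
\end{align*}
The three zeros of $U$ are distinct, and the solutions which remain nonnegative are
\begin{equation}
|b_\cL(\tau)|^2=(\eta_1+\eta_2)^2-4\eta_1\eta_2\,{\rm sn}^2\big(|E_1-\bar E_2|(\tau-\tau_0),{\sf k}\big),
\label{elliptic}
\end{equation}
with modulus given by $1-{\sf k}^2=|(E_1-E_2)/(E_1-\bar E_2)|^2$. By eq.(\ref{shadow}), on every late time window of fixed length $|b|^2$ is close to a translate of this function. In particular
$$
\limsup_{t\to\infty}|b(t)|=\eta_1+\eta_2,\qquad\liminf_{t\to\infty}|b(t)|=|\eta_1-\eta_2| .
$$

\subsection{The interaction quench}
\label{sec_quench}

Take the BCS model on $I=[-W,W]$ with a constant density of states, absorbed in the coupling. The ground state at half filling for a coupling $g_0>0$ is
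$$
\vec s=\frac{(\Delta_0,0,-\epsilon)}{2\sqrt{\epsilon^2+\Delta_0^2}},\qquad W=\Delta_0\sinh(1/g_0).
$$
We let it evolve with another coupling $g>0$. Put
$$
\beta=\frac1{g_0}-\frac1g,\qquad G(\lambda)=\int_{-W}^W\frac{d\epsilon}{2\sqrt{\epsilon^2+\Delta_0^2}\,(\lambda-\epsilon)},\qquad f_\pm=(\lambda\pm i\Delta_0)\,G .
$$
At time zero $L=(\beta-\lambda G)\sigma^z+\Delta_0G\sigma^x$, so $\Lambda=(\beta-f_+)(\beta-f_-)$.

We show in Section \ref{app_roots} that $f_\pm=\beta$ has no solution in $\C^+$ if $\beta\le\pm\pi/2$, and exactly one solution $i\eta_\pm$ if $\beta>\pm\pi/2$. We also show that (H1) always holds, and that (H2) holds if $\beta\ne\pm\pi/2$. Since $G$ has no zero in $\C^+$, we have $\eta_+\neq\eta_-$. This gives the following phase diagram, for every bandwidth and all positive couplings.

\medskip\noindent
{\bf Phase I}, $\beta\le-\pi/2$. {\em The order parameter tends to zero. It is $O(t^{-1})$ if $\beta<-\pi/2$.}

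\smallskip\noindent
{\bf Phase II}, $-\pi/2<\beta\le\pi/2$. {\em Its modulus tends to $\eta_-$. The error is $O(t^{-1/2})$ if $\beta<\pi/2$.}

\smallskip\noindent
{\bf Phase III}, $\beta>\pi/2$. {\em Its modulus oscillates forever, asymptotically between $|\eta_+-\eta_-|$ and $\eta_++\eta_-$, with the profile of eq.(\ref{elliptic}).}

\medskip\noindent
At weak coupling $e^\beta$ approaches the ratio of the final equilibrium gap to $\Delta_0$. We recover the critical ratios $e^{\pm\pi/2}$ found in \cite{BL,YD}.

\section{Appendix: Harmonic growth of the modes.}
\label{app_harmonic}

We prove eq.(\ref{harm}). The functions $u^\pm=\log\|\psi^\pm(\cdot,t)\|$ are subharmonic in $\Omega$ and continuous on $\overline\Omega$. The projector $\frac12(1+R)$ is the map $x\mapsto\det(x,\psi^-)\,\psi^+$, whose norm is $\|\psi^+\|\|\psi^-\|$. Using $\det(\psi^+,\psi^-)=1$, eq.(\ref{conj}) and $|y|\ge c$, we obtain
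\begin{equation}
0\le u^++u^-\le\log(C/\eta)\qquad\mbox{in }\Omega.
\label{sum}
\end{equation}
We also have $|u^\pm|\le\eta t+C$. In particular $|u^\pm|\le C$ on the real diameter, when there is one.

Let $\Gamma=\partial D\cap\C^+$. Let $h_t$ and $H$ be the Poisson integrals in $D$ of the functions $u^+$ and $\log(C/\eta)$ on $\Gamma$. If the centre is real, these boundary data are first extended to $\partial D$ as odd functions of $\eta$. Then $|h_t|\le C(1+t)$. The function $H$ is independent of $t$, is nonnegative in $\Omega$, and is bounded on $D'$ because its boundary datum is integrable.

The functions $u^+-h_t$ and $u^-+h_t-H$ are subharmonic and bounded above in $\Omega$. Their upper limits are at most $0$ on $\Gamma$ and at most $C$ on the open diameter. The two corners are negligible for the maximum principle, so
$$
u^+\le h_t+C,\qquad u^-\le-h_t+H+C .
$$
The left inequality in eq.(\ref{sum}) turns these into the lower bounds $u^-\ge-h_t-C$ and $u^+\ge h_t-H-C$. The four inequalities give eq.(\ref{harm}).

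\section{Appendix: Stationary points.}
\label{app_osc}

We prove eq.(\ref{osc}). If it were false, the ratio of its two sides would tend to infinity along some sequence of times. It is therefore enough to prove it along a subsequence $t=t_n$ chosen as in Section \ref{sec_growth}, with a constant which may depend on this subsequence. By compactness of $I$, we need only consider segments $I'$ close to a fixed real point $\epsilon_0$.

The functions $q_t=2i\,\partial_\lambda h_t/t$ are holomorphic near $\epsilon_0$ and real on the axis, and $\partial_\eta h_t=t\,\re q_t$. By Section \ref{sec_rate} they converge to a function which vanishes at $\epsilon_0$ to some order $j\le m$. If $j=0$, eqs.(\ref{decomp},\ref{contract},\ref{dephase}) and an integration by parts against $\rho^\pm$ give the bound $C/t$.

Let $j\ge1$. By Hurwitz's theorem, in a fixed small disc and for large $t$,
$$
q_t(\lambda)=e_t(\lambda)\prod_{l=1}^j(\lambda-\zeta_l),\qquad c\le|e_t|\le C,\quad|e_t'|\le C,
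$$
where the zeros $\zeta_l$ depend on $t$ and tend to $\epsilon_0$. For real $\epsilon$ near $\epsilon_0$, let $\delta(\epsilon)=\min_l|\epsilon-\zeta_l|$. Then $|q_t(\epsilon)|\ge c\,\delta(\epsilon)^j$, and $|q_t'/q_t|\le C/\delta(\epsilon)$ for $|\lambda-\epsilon|\le\delta(\epsilon)/2$. Hence there is a fixed $\alpha\in(0,\frac12)$ such that, in the disc $|\lambda-\epsilon|\le\alpha\delta(\epsilon)$, the function $\re q_t$ keeps its sign and $|\re q_t|\ge c\,\delta(\epsilon)^j$.

By eq.(\ref{harm}), one of the modes $Z^\pm$ is bounded by $C\exp(-ct\delta(\epsilon)^j\eta)$ in the upper half of this disc. For that mode eq.(\ref{decomp}) gives
$$
R-R^*=\pm\big(\rho^\pm Z^\pm-(\rho^\pm Z^\pm)^*\big).
$$
The amplitudes have bounded variation. So by eq.(\ref{dephase}) the integral of $R-R^*$ over any segment of the diameter is at most $C/(t\delta(\epsilon)^j)$.

Put $\delta_0=t^{-1/(j+1)}$. The part of $I'$ where $\delta<\delta_0$ has length at most $2j\delta_0$. It contributes $O(\delta_0)$, since $R$ is bounded. The rest of $I'$ consists of at most $j+1$ segments, which we subdivide by the rule $\epsilon_{l+1}=\epsilon_l+\alpha\delta(\epsilon_l)$. As $\delta$ is $1$-Lipschitz, their total contribution is at most
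$$
\sum_l\frac{C}{t\,\delta(\epsilon_l)^j}\le\frac Ct\int_{\delta\ge\delta_0}\frac{d\epsilon}{\delta^{j+1}}+\frac{C}{t\delta_0^j}\le\frac{C}{t\delta_0^j}=C\delta_0 .
$$
Since $j\le m$, this proves eq.(\ref{osc}).

\section{Appendix: Roots of the quench.}
\label{app_roots}

We keep the notation of Section \ref{sec_quench} and set $\theta_0=1/g_0$, so that $\beta<\theta_0$. With $\epsilon=\Delta_0\sinh\theta$, an elementary integration gives, for $|\theta|<\theta_0$,
$$
G(\epsilon+i0)=\frac{\ell(\theta)-i\pi}{2\Delta_0\cosh\theta},\qquad \ell(\theta)=\log\frac{\sinh(\theta_0+\theta)}{\sinh(\theta_0-\theta)} .
$$
Therefore
$$
\re f_\pm=\frac{\ell\sinh\theta\pm\pi}{2\cosh\theta},\qquad\im f_\pm=\frac{\pm\ell-\pi\sinh\theta}{2\cosh\theta}.
$$
On the real axis outside $I$, the function $G$ is real and nonzero, so $f_\pm$ is not real.

We claim that the only real boundary value of $f_\pm$ below $\theta_0$ is $f_\pm(0)=\pm\pi/2$. For $f_-$ this is clear, because $\ell$ has the sign of $\theta$. If $f_+$ is real at some $\theta>0$, then $\ell=\pi\sinh\theta$ and $f_+=\frac\pi2\cosh\theta$. If this value were less than $\theta_0$, we would have
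$$
\theta_0-\theta>\tfrac\pi2\cosh\theta-\theta\ge\tfrac32+\tfrac34\theta^2-\theta>1 .
$$
Then $\ell'\le2\coth1<\pi$ on $[0,\theta]$, which contradicts $\ell=\pi\sinh\theta$. Negative $\theta$ follows by symmetry.

At the band edges $G$ diverges logarithmically, with an argument tending to $0$ or $\pi$ modulo $2\pi$. So $f_\pm$ is large and not real near the edges. It is bounded elsewhere, and tends to $\theta_0$ at infinity. It follows that $f_\pm=\beta$ has no solution in $\C^+$ for very negative $\beta$. By Rouch\'e's theorem, the number of solutions can change in the range $\beta<\theta_0$ only at $\beta=\pm\pi/2$. It is thus zero for $\beta<\pm\pi/2$, and also at the threshold, because $f_\pm$ is an open map.

Suppose now that $\pm\pi/2<\theta_0$. The function $f_\pm$ continues analytically through $0$, where $\partial_\theta\im f_\pm=\pm\coth\theta_0-\pi/2\neq0$. So at most one solution enters $\C^+$ when $\beta$ crosses the threshold. On the positive imaginary axis $f_\pm$ is real and runs from $\pm\pi/2$ to $\theta_0$. Hence for $\pm\pi/2<\beta<\theta_0$ there is exactly one solution, it is simple, and it lies on this axis.

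The same facts show that $|\Lambda|$ is bounded below near the real axis, except for a simple zero at the origin when $\beta=\pm\pi/2$. This is (H1). For (H2) only the band edges need attention. There $R(\lambda,0)$ is an analytic function of $\lambda$ and $1/G$. The function $1/G$ is continuous up to the axis, and its derivative along the axis is $O(x^{-1}\log^{-2}x)$, where $x$ is the distance to the edge. This is integrable, so (H2) holds away from the thresholds.

\section{Appendix: Generic data.}
\label{app_generic}

Let $\vec s(\cdot,0)$ be of class $C^2$ on $\R$. Then $L_+(\cdot,0)=\vec L\cdot\vec\sigma$ is of class $C^1$, and (H2) holds as soon as $\vec L\cdot\vec L$ has no real zero. This is an open condition.

Add to $\vec L$ a constant real vector $\vec a$. The square vanishes at $\epsilon$ exactly when $\vec a+\re\vec L$ is orthogonal to $\im\vec L$ and has the same length. For each $\epsilon$ this confines $\vec a$ to a circle, or to a point if $\im\vec L=0$. The exceptional vectors thus lie in countably many $C^1$ surfaces and one $C^1$ curve, a null subset of $\R^3$.

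In the JCG model, adding $\vec a$ amounts to changing $b(0)$ and shifting all the energies. In the BCS model it amounts to changing $g$ and rotating all the initial spins together. So (H2) holds for almost every value of these parameters.

\end{document}
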